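\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf The GZK Puzzle and a Sharp Bound on Spectral Dips}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For arbitrary cross sections and arbitrary fluctuations of the energy
losses, the cosmic ray flux from uniformly distributed sources is shown
to be bounded below by a weighted integral of the flux at higher
energies. The bound is sharp, implies every other linear bound of the
same generality, and extends to nuclei. It excludes the inelastic defect
of nuclear cross sections as the cause of an appreciable dip formed in
propagation.
\end{abstract}

\section{Introduction: Cosmic Ray Spectra\\ and Particle Interactions}

For sixty years the end of the cosmic ray spectrum has served as a probe
of particle interactions. Three years after the first event at
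$10^{20}$~eV was reported \cite{Linsley}, Greisen, Zatsepin and Kuzmin
(GZK) showed that collisions with the microwave background must suppress
the flux at such energies \cite{GZK}. The AGASA array did not see the
suppression \cite{AGASA}, and this became known as the GZK puzzle.

Arkhipov \cite{Ark} observed that the combined data of 2006 had a
minimum near $10^{20}$~eV followed by a recovery, and asked whether
particle dynamics could explain it. He conjectured that the minimum
reflects a maximum in the inelastic defect, which is the inelastic part
of the shadow correction to nuclear total cross sections. No spectrum
was derived from this conjecture.

The suppression has since been established \cite{HiResAuger}, and the
spectrum below it has been measured in detail \cite{Auger20}. The
question of what dips particle dynamics can produce is still relevant,
because a recovery beyond the suppression has been proposed as a
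signature of Lorentz invariance violation \cite{SS}. To interpret a
recovery one must know how much of it Lorentz invariant dynamics could
imitate.

Earlier work answers this for given cross sections. Hill and Schramm
\cite{HS} found a pile-up below the cutoff. Berezinsky and collaborators
\cite{BG,BGG} introduced the modification factor and analysed the dip
due to pair production. They also found that the discreteness of pion
production creates a second, narrow dip \cite{BGG,BGK}. Analytic
solutions are known for collisions at a constant rate \cite{Rachen} and
for photodisintegration chains \cite{chain}. When the losses are
continuous, the steady spectrum is inversely proportional to the loss
rate, and the hardening caused by a falling rate is well understood
\cite{Moderski}. We know of no earlier bound on the recovery of the
spectrum that holds for arbitrary discrete losses.

Here we prove such a bound. Let uniformly distributed sources inject
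nucleons with a spectrum $E^{-\alpha-1}$, $\alpha>0$, times any
non-increasing cutoff function. After propagation through a static
isotropic photon gas, the differential flux $J$ obeys
\begin{equation}\label{intro}
E\,J(E)\;\ge\;\alpha\int_E^\infty\Big(\frac{E}{E'}\Big)^2J(E')\,dE'
\end{equation}
for all Lorentz invariant cross sections and all distributions of the
inelasticity. In Section~2 we prove a more general inequality, show that
no linear bound improves on (\ref{intro}), and treat evolving media. In
Section~3 we pass to nuclei and apply the result to the conjecture of
Ref.~\cite{Ark}.

\section{On Cosmic Ray Spectra for Arbitrary\\ Cross Sections}

We use the usual kinetic description of propagation
\cite{HS,BGG,Rachen}, with $\hbar=c=1$. In this section there is one
species of particle; protons and neutrons are counted together. Let
$x=\ln\gamma$, where $\gamma\gg1$ is the Lorentz factor, and let
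$n(x)\propto EJ(E)$ be the density per unit $x$. All the dynamics is
contained in the function
\[
\Gamma(x,y)=\mbox{rate of collisions that lower $x$ by more than $y$},
\qquad y\ge0 .
\]
The total rate $\Gamma(x,0)$ is finite, and removal of the particle
counts as an infinite loss. A continuous loss $\dot x=-b(x)$ is treated
as the limit of steps of size $\delta$ at the rate $b/\delta$; none of
the bounds depends on $\delta$. If $q(x)$ is the injection rate, the
kinetic equation reads
\begin{equation}\label{kin}
\partial_tn-\partial_x\Phi[n]=q,\qquad
\Phi[n](x)=\int_0^\infty\Gamma(x+y,y)\,n(x+y)\,dy .
\end{equation}
Here $\Phi$ is the downward flow of particles through the level $x$.

Suppose first that the medium is static. Let $P_t(x_0,dx)$ be the
probability of passing from $x_0$ into $dx$ in time $t$. The observed
spectrum is
\begin{equation}\label{obs}
n(x)\,dx=\int_0^\infty dt\,\rho(t)\int dx_0\,q(x_0)\,P_t(x_0,dx),
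\end{equation}
where $\rho(t)$ is the density of sources at travel time $t$. For
uniformly distributed sources $\rho$ is constant and magnetic fields do
not matter \cite{AB}. Otherwise Eq.~(\ref{obs}) assumes that travel
times do not depend on energy.

We impose three conditions, with constants $p\ge0$, $\alpha>0$ and
$\theta\ge0$:
\begin{enumerate}
\item[(A)] $e^{px}\,\Gamma(x,y)$ does not decrease with $x$, for each $y$;
\item[(B)] $e^{\alpha x}q(x)$ does not increase with $x$;
\item[(C)] $t^{-\theta}\rho(t)$ does not increase with $t$.
\end{enumerate}
Since no particle gains energy, (A) and (B) are needed only from the
energy of interest upwards. The value $\theta=0$ covers uniform sources,
a finite source age, and any local excess that falls with distance. A
positive $\theta$ allows a local deficit.

Condition (A) with $p=2$ puts no restriction on the cross sections in an
isotropic photon gas. The standard rate formula \cite{Stecker,BGG} gives
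\begin{equation}\label{rate}
\Gamma(x,y)=\frac{1}{2\gamma^2}\int_0^\infty d\omega\,\omega\,
\sigma(\omega,y)\int_{\omega/2\gamma}^\infty
\frac{n_\gamma(\varepsilon)}{\varepsilon^2}\,d\varepsilon .
\end{equation}
Here $n_\gamma$ is the photon spectrum, $\omega$ is the photon energy in
the rest frame of the particle, and $\sigma(\omega,y)\ge0$ is the cross
section for a loss greater than $y$. For $\gamma\gg1$ the fraction of
energy retained equals the invariant light-cone fraction, so $\sigma$
does not depend on $\gamma$. The inner integral grows with $\gamma$,
which proves (A). Decays, with rate proportional to $1/\gamma$, and a
constant redshift loss obey the same condition. For scattering from gas
nuclei, $p$ is set by the energy dependence of the cross section.

Our main result is the following. {\it If (A), (B) and (C) hold and
$\beta=\alpha-p\theta>0$, then}
\begin{equation}\label{main}
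E\,J(E)\;\ge\;\beta\int_E^\infty\Big(\frac{E}{E'}\Big)^pJ(E')\,dE' .
\end{equation}
{\it For $p=0$ no condition on $\rho$ is needed.} The inequality holds
after integration over any energy bin, so lines in the spectrum are
allowed. With the notation
\begin{equation}\label{mM}
m(x)=e^{-px}n(x),\qquad M(x)=\int_x^\infty m(x')\,dx',
\end{equation}
it takes the form $m\ge\beta M$.

For continuous losses and $\rho=1$ the statement is elementary. In that
case $n=Q/b$ with $Q(x)=\int_x^\infty q$, so $e^{\alpha x}m(x)$ does not
increase. For discrete losses this pointwise statement is false. One
particle can overtake another in a single collision, and we shall see
that pile-ups can be arbitrarily high. Inequality (\ref{main}) says that
a pile-up cannot be built by emptying the region below it.

The proof combines two standard tools of probability theory, a change of
clock and a coupling \cite{Lindvall}. Related inequalities in reliability
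theory assume a stochastically monotone process \cite{BC}, which ours is
not. We replace that assumption by the construction of a lowest
trajectory.

We begin with the clock. Cutting $q$ off at some $x_{\max}$ preserves
(B), and the general case follows by monotone convergence. No particle
is then found above $x_{\max}$, so we may take
$\tilde\Gamma=e^{px}\Gamma$ independent of $x$ there. By (A),
$\tilde\Gamma\le\Lambda$ for some constant $\Lambda$. Give each particle
its own time $\tau$, defined by $dt=e^{px}d\tau$. Its collision rates
per unit $\tau$ are $\tilde\Gamma$, and Eq.~(\ref{obs}) becomes
\begin{equation}\label{clock}
m(x)\,dx=\int_0^\infty d\tau\,\Big\langle\int dx_0\,q(x_0)\,\rho(T)\,
{\bf 1}\{x(\tau)\in dx\}\Big\rangle,\qquad
T=\int_0^\tau e^{px(\tau')}d\tau' .
\end{equation}
The brackets denote the average over collision histories.

Next we generate the histories of all $x_0$ from the same random
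numbers. Let trials occur at the points of a Poisson process in $\tau$
with rate $\Lambda$. At each trial draw $v$ uniformly from $(0,\Lambda)$
and apply the map
\begin{equation}\label{map}
f(x)=x-j(x),\qquad j(x)=\inf\{y\ge0:\ \tilde\Gamma(x,y)\le v\},
\end{equation}
with $j=\infty$ if the set is empty. Since $j(x)>y$ exactly when
$\tilde\Gamma(x,y)>v$, every particle has the correct collision rates.
By (A), $j$ does not decrease. The map $f$ need be neither monotone nor
continuous, but
\begin{equation}\label{lip}
f(x+d)\le f(x)+d\qquad(d\ge0).
\end{equation}

Suppose that $f(x)\ge w$ for some $x$, and let
$g(w)=\inf\{x':f(x')\ge w\}$. This number is finite because $f(x')\le
x'$. We claim that
\begin{equation}\label{inv}
f(g(w))=w,\qquad x-g(w)\ge f(x)-w .
\end{equation}
Indeed, approaching $g(w)$ from above through points where $f\ge w$, we
get $f(g(w))\ge w$ from (\ref{lip}). Approaching it from below, where
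$f<w$, we get $f(g(w))\le w$. Finally, for $d=f(x)-w$,
Eq.~(\ref{lip}) gives $f(x-d)\ge w$, so $g(w)\le x-d$.

Now fix $\tau$ and the trials before it, with maps $f_1,\dots,f_k$. A
trajectory is a sequence $x_i=f_i(x_{i-1})$. Let $I$ be the set of those
$w$ for which some trajectory has $x_k\ge w$. For $w\in I$ define,
backwards in time,
\[
z_k=w,\qquad z_{i-1}=g_i(z_i).
\]
Backward induction with (\ref{inv}) shows that the $z_i$ exist and form
a trajectory. It also shows that every trajectory with $x_k\ge w$
satisfies
\begin{equation}\label{gap}
0\le x_k-z_k\le x_{k-1}-z_{k-1}\le\dots\le x_0-z_0\equiv h .
\end{equation}
Thus $z$ is the lowest of the trajectories that end at or above $w$.
Applying (\ref{gap}) to the lowest trajectory for $w'>w$, we obtain
\begin{equation}\label{expand}
z_0(w')-z_0(w)\ge w'-w .
\end{equation}

It remains to compare the weights $u(x_0)=q(x_0)\rho(T(x_0))$. By
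(\ref{gap}),
\[
T(z_0)\le T(x_0)\le e^{ph}\,T(z_0).
\]
Hence (C) gives $\rho(T(x_0))\le e^{p\theta h}\rho(T(z_0))$. For $p=0$
the two times coincide and (C) is not needed. Together with (B), this
gives $u(x_0)\le e^{-\beta h}u(z_0)$ whenever $x_k\ge w$. Let $\mu$ be
the distribution of the end point $x_k$ under the measure $u(x_0)dx_0$.
Integration over $h\ge0$ yields
\begin{equation}\label{upper}
\mu([w,\infty))\le u(z_0(w))/\beta,\qquad w\in I,
\end{equation}
and the left side vanishes for $w\notin I$. On the other hand, by
(\ref{expand}) the map $w\mapsto z_0(w)$ is one-to-one and does not
decrease Lebesgue measure. Therefore, for any interval $K$,
\begin{equation}\label{lower}
\mu(K)\ge\int_{z_0(K\cap I)}u(x_0)\,dx_0
\ge\int_{K\cap I}u(z_0(w))\,dw
\ge\beta\int_K\mu([w,\infty))\,dw .
\end{equation}
Averaging over the trials and integrating over $\tau$ as in
(\ref{clock}), we find $m\ge\beta M$. This proves (\ref{main}).

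Two consequences will be useful. Since $m=-M'$, inequality (\ref{main})
is equivalent to the statement that
\begin{equation}\label{psi}
\psi(x)=e^{\beta x}M(x)\quad\mbox{does not increase.}
\end{equation}
Put $N(x)=\int_x^\infty n$ and $W=e^{px}M$, so that
$N=W+p\int_x^\infty W$. If $\beta>p$, then (\ref{psi}) gives
$N\le\beta W/(\beta-p)$. Since $n\ge\beta W$, the index of the integral
spectrum obeys
\begin{equation}\label{index}
-\frac{d\ln N}{d\ln E}\ge\beta-p .
\end{equation}

The second consequence is a limit on the depth of a dip in the usual
plot of $F=E^3J$. Let $\bar F$ be the mean of $F$ over
$\lambda_1E<E'<\lambda_2E$ with the weight $E'^{-p-3}$, where
$1\le\lambda_1<\lambda_2$. From $m(x)\ge\beta
M(x)\ge\beta\lambda_1^\beta M(x+\ln\lambda_1)$ we obtain
\begin{equation}\label{depth}
\frac{\bar F}{F(E)}\le
\frac{p+2}{\beta\,\lambda_1^{\beta}\,
(\lambda_1^{-p-2}-\lambda_2^{-p-2})} .
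\end{equation}
For uniform sources with an $E^{-2.7}$ spectrum and the window from
$1.5E$ to $3E$, the right side is $1.77$ for $p=0$ and $6.4$ for $p=2$.

These bounds cannot be improved. Take $q=e^{-\alpha x}$ and
$\rho=t^\theta$, and let particles be removed at the rate $e^{-px}$.
Then $m\propto e^{-\beta x}$, and (\ref{main}) is an equality. For the
microwave background more is true.

{\it Let $q=e^{-\alpha x}$ and $\rho=1$, and let the photons have a
Planck spectrum. Every spectrum obeying (\ref{intro}) is a limit of
positive combinations of spectra produced by rates of the form
(\ref{rate}). Hence, if $\phi$ is continuous with compact support and
$\int\phi\,n\,dx\ge0$ for all cross sections $\sigma\ge0$, this
inequality is a consequence of (\ref{intro}).}

To prove this, fix $x_*$. At temperature $T_\gamma$, a narrow resonance
at $\omega$ gives a rate $\tilde\Gamma=e^{2x}\Gamma$ proportional to
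\[
r_\omega(x)=\frac{\ln[1-\exp(-\omega e^{-x}/2T_\gamma)]}
{\ln[1-\exp(-\omega e^{-x_*}/2T_\gamma)]} .
\]
This function increases with $x$. As $\omega\to0$ it tends to 1. As
$\omega\to\infty$ it tends to 0 below $x_*$ and to $\infty$ above $x_*$.
Let a resonance of the first kind remove particles, and let one of the
second kind drive a continuous loss. Consider the mean $\tau$-time spent
above $x$ by a particle injected above $x$. It tends to 1 if $x<x_*$,
since the particle then leaves only by removal, and to 0 if $x>x_*$. It
is at most the inverse removal rate at $x$, so dominated convergence
gives
\begin{equation}\label{extreme}
M(x)\to\alpha^{-1}e^{-\alpha x}\,{\bf 1}\{x<x_*\},\qquad x\ne x_* .
\end{equation}
In the limit $\psi$ is a step function. Every non-negative,
non-increasing $\psi$ is a superposition of such steps, with
$x_*=\infty$ allowed, and the statement follows.

The spectrum (\ref{extreme}) has a line at $x_*$, which is the unbounded
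pile-up mentioned above. It also gives equality in (\ref{depth}) when
$x_*$ lies inside the window.

We turn to an evolving medium. Let $\Gamma$ and $q$ depend on time, with
$\Gamma$ differentiable in $x$. In an expanding Universe $n$ is the
comoving density and redshift is one of the losses. Suppose that $n$
vanishes initially, that $q$ vanishes above some $x_{\max}$, and that
(B) holds at each time. There are two statements.

{\it (i) If (A) holds at each time and $\partial_tN\ge-\epsilon Q$ for
some $\epsilon\ge0$, then (\ref{main}) holds with}
\begin{equation}\label{eps}
\beta=\frac{\alpha\,(\alpha+p)}{\alpha+p+p\,\epsilon} .
\end{equation}

{\it (ii) If $\partial_x\Gamma(x,y)\ge-\kappa(t)$ with $\kappa\ge0$,
then for any history of the sources (\ref{main}) holds with $p=0$ and}
\begin{equation}\label{kappa}
\beta=\alpha-\int\kappa\,dt,
\end{equation}
{\it as long as this number is positive.}

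Both follow from one identity. Since $-\partial_xW=n-pW$, differentiation
under the integral in (\ref{kin}) gives
\[
-\partial_x\Phi[W]=\Phi[n]-C,\qquad
C(x)=\int_0^\infty(\partial_1\Gamma+p\Gamma)(x+y,y)\,W(x+y)\,dy,
\]
where $\partial_1$ acts on the first argument. Integration of
(\ref{kin}) gives $\Phi[n]=Q-\partial_tN$. Hence $D=n-\beta W$ satisfies
\begin{equation}\label{D}
\partial_tD-\partial_x\Phi[D]
=q-\beta Q+\beta C+\beta\,\partial_t(N-W)-\dot\beta\,W .
\end{equation}
Condition (B) gives $q\ge\alpha Q$ and $Q(x+h)\le e^{-\alpha h}Q(x)$.

In case (i) we have $C\ge0$ and $\dot\beta=0$. Also
$N-W=p\int_0^\infty e^{-ph}N(x+h)\,dh$, so that
$\partial_t(N-W)\ge-p\epsilon Q/(\alpha+p)$. With the choice
(\ref{eps}), the right side of (\ref{D}) is non-negative.

In case (ii) we have $W=N$, $C\ge-\kappa\int_x^\infty N$ and
$\dot\beta=-\kappa$. The right side of (\ref{D}) is at least
$\kappa\,(N-\beta\int_x^\infty N)=\kappa\int_x^\infty D$.

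In both cases $D$ vanishes initially and solves a linear kinetic
equation with a non-negative source and non-negative gain terms. The
rates are bounded on each interval $[x,x_{\max}]$, so the expansion in
the number of collisions converges. All its terms are non-negative, and
$D\ge0$, as required.

The extra hypothesis in (i) limits how fast the population above a given
energy can drain. It holds with $\epsilon=0$ for continuous losses on
the microwave background and constant comoving emissivity. In that case
the loss rate at fixed energy is $H(z)+(1+z)^3b_0((1+z)E)$, where $b_0$
is the present rate \cite{BGG}. By (A) it decreases with time. A
particle of given age therefore needs less initial energy to stay above
$x$ at a later epoch, and $N$ grows. With discrete losses or evolving
sources one expects $\epsilon$ to be of the order of the loss time
divided by the Hubble time. This is an estimate, which we have not
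proved. The result is insensitive to it: even $\epsilon=1$ only lowers
$\beta$ from $1.7$ to $1.1$ at $p=2$.

\section{Discussion}

At the highest energies many cosmic rays are nuclei, and their mean mass
grows with energy \cite{Xmax}. The bound extends to a fragmenting
nucleus as follows.

Consider again a static medium, and follow the leading fragment of an
injected nucleus of mass number $A_0$. Let $\Gamma_A(x,y)$ describe the
losses of Lorentz factor at fixed $A$. Let $B_A(x,A')$, with $A'<A$, be
the rate of break-ups at fixed Lorentz factor that leave a mass number
at most $A'$. We replace (A) by
\begin{enumerate}
\item[(A$'$)] $e^{px}\Gamma_A(x,y)/A$ and $e^{px}B_A(x,A')/A$ do not
decrease with $x$ and do not increase with $A$.
\end{enumerate}
This holds with $p=2$ for the usual chain of one-nucleon emissions
\cite{chain}, with arbitrary photodisintegration cross sections, because
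then $B_A(x,A')=0$ for $A>A'+1$. Redshift may be included, and so may
pion production by the final nucleon. The continuous pair production
loss is proportional to $Z^2/A$. It is allowed if $Z/A$ does not grow
with $A$ along the chain, as in the approximation of constant $Z/A$.

{\it If (A$'$) and (B) hold and $\rho$ does not increase, then the
spectrum}
\begin{equation}\label{nuclei}
{\cal J}(E)=\sum_A A^{p+1}J_A(E)
\end{equation}
{\it of the leading fragments, as a function of total energy, obeys
(\ref{main}) with $\beta=\alpha$.}

For the proof take the clock $dt=e^{px}d\tau/A$ and two independent
families of trials. A loss trial acts as in (\ref{map}), with a step
$j(x,A)$ that does not decrease with $x$ and does not increase with $A$.
A break-up trial replaces $A$ by the least $A'<A$ for which
$e^{px}B_A(x,A')/A>v$, and leaves it unchanged if there is none. By
(A$'$), the new mass does not increase with $x$ and does not decrease
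with $A$.

Say that one trajectory lies above another if its $x$ is at least as
large at every step. By induction, the upper one is then never the
heavier. It therefore takes the larger steps, so the gap does not grow.
It also has the larger travel time $T$.

We claim that for each $w\in I$ there is again a lowest trajectory: it
ends at $w$, and every trajectory ending at or above $w$ lies above it.
This is trivial before the first trial, and a break-up trial preserves
it. Suppose that it holds just before a loss trial. Let ${\cal A}(w)$ be
the current mass of the lowest trajectory at $w$. The lowest
trajectories are ordered, so ${\cal A}(w)$ does not increase. Hence
\[
f(w)=w-j(w,{\cal A}(w))
\]
satisfies (\ref{lip}), and therefore (\ref{inv}). Any trajectory at
$w_1$ has mass at most ${\cal A}(w_1)$, so the trial takes it to $f(w_1)$
or lower. If it arrives at or above $w$, then $w_1\ge g(w)$. It thus
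lies above the lowest trajectory at $g(w)$, which the trial takes
exactly to $w$. The claim follows.

To pass to total energy, append one last loss trial of zero duration
with $j=\ln(A_0/A)$. The final coordinate is then $\ln(E/A_0m_N)$, where
$m_N$ is the nucleon mass. Relations (\ref{gap}) and (\ref{expand})
hold. Since $\rho$ does not increase, $u(x_0)\le e^{-\alpha h}u(z_0)$,
and (\ref{upper}) and (\ref{lower}) follow with $\beta=\alpha$. With the
present clock, the density on the left of (\ref{clock}) is
$\sum_AA\gamma^{-p}n_A\propto E^{1-p}{\cal J}(E)$. This completes the
proof.

The inequality is linear, so it holds for any mixture of injected nuclei
with different cutoffs. Moreover, ${\cal J}=\langle A^{p+1}\rangle J$,
where $J=\sum_AJ_A$. If $\langle A^{p+1}\rangle$ does not decrease with
energy, it can be taken out of the integral in (\ref{main}). The
all-particle flux then obeys the bound itself, wherever it consists of
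leading fragments.

We can now examine the conjecture of Ref.~\cite{Ark}. The inelastic
defect proposed there for a nucleus of radius $R_A$ is
\begin{equation}\label{defect}
\delta\sigma_A^{inel}=A\,a(\xi)\,\sigma_N^{sd},\qquad
a(\xi)=\frac{\xi}{(1+\xi)^{3/2}},\qquad
\xi=\frac{c_1+c_2L^2}{R_A^2} .
\end{equation}
Here $\sigma_N^{sd}$ is the single diffraction cross section on a
nucleon, $c_1=5.2667$~GeV$^{-2}$, $c_2=0.4137$~GeV$^{-2}$ and
$L=\ln(\sqrt s/20.74\,{\rm GeV})$. We take these formulas as given.
Since $0<dL/dx\le1/2$,
\[
\Big|\frac{d\ln\xi}{dx}\Big|\le\frac{c_2|L|}{c_1+c_2L^2}
\le\frac12\sqrt{\frac{c_2}{c_1}}<0.141 .
\]
The function $\xi a'(\xi)=\xi(1-\xi/2)(1+\xi)^{-5/2}$ has its extrema at
$\xi=5\mp\sqrt{21}$, and its modulus is less than $0.139$. Also
$1-a\ge1-2/(3\sqrt3)>0.615$. Therefore, for every nucleus and at every
energy,
\begin{equation}\label{slope}
\Big|\frac{da}{dx}\Big|<0.0196,\qquad
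\Big|\frac{d\ln(1-a)}{dx}\Big|<0.032 .
\end{equation}

For a nucleon moving through a gas of nuclei, write
\[
\Gamma=\Gamma^{(1)}+(1-a)\,\Gamma^{(2)} .
\]
Here $\Gamma^{(2)}$ is the part of the rate on which the defect acts. Its
cross section is $A\sigma_N^{sd}$ and its inelasticity distribution is
arbitrary. If $\Gamma^{(1)}$ and $\Gamma^{(2)}$ obey (A) with an
exponent $p_0$, then by (\ref{slope}) $\Gamma$ obeys it with
$p_0+0.032$. To isolate the conjectured mechanism we take $p_0=0$, so
that the defect is the only cause of a falling rate.

For steady injection, Eq.~(\ref{index}) shows that the integral index
stays above $\alpha-0.032$, however much matter is present. Relative to
the injected power law, the integral flux can recover by less than 8\%
per decade of energy. The limit (\ref{depth}) in our example moves only
from $1.77$ to $1.81$.

For a source behind a fixed column of matter $X$, we use (\ref{kappa})
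with $\kappa=0.0196\,n_N\sigma^{sd}_{\max}$. Here $n_N$ is the density of
target nucleons and $\sigma^{sd}_{\max}$ is an upper bound on
$\sigma_N^{sd}$. The index can fall below $\alpha$ by no more than
\begin{equation}\label{column}
2.4\times10^{-4}\,\Big(\frac{\sigma^{sd}_{\max}}{20\ {\rm mb}}\Big)
\Big(\frac{X}{{\rm g\,cm^{-2}}}\Big).
\end{equation}
A Hubble length of intergalactic gas contains less than
$10^{-2}$~g\,cm$^{-2}$. Even $100$~g\,cm$^{-2}$, which is a few
interaction lengths, gives only $0.024$.

Thus the inelastic defect cannot supply the rising side of an
appreciable dip. The conclusion does not depend on $R_A$, and so it does
not depend on the energy at which the defect has its maximum.

The same reasoning gives a test for any recovery that may be observed in
the future. If nucleon data violate (\ref{intro}) or (\ref{depth}), no
revision of the photon cross sections can explain them, new resonances
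included. One of the assumptions must fail. There may be a source
component harder than $E^{-\alpha-1}$, a non-uniform source
distribution, rapid evolution, conversion into a more penetrating
species, or a violation of the Lorentz invariance used in (\ref{rate}).

\section{Conclusion}

We have asked what dips particle dynamics can produce in the cosmic ray
spectrum. For one species from uniform sources in a static thermal
photon gas, inequality (\ref{intro}) is the complete answer at the level
of linear constraints. It holds for the kinetic equation with all
fluctuations of the losses. Its extensions cover non-uniform sources,
evolving media and nuclear chains. Applied to the formulas of
Ref.~\cite{Ark}, they show that the inelastic defect can harden a steady
integral spectrum by at most $0.032$ in its index.

We have not fitted data or modelled the response of air shower
detectors. The completeness statement allows cross sections of any size,
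so unitarity or laboratory measurements may give further restrictions.
For an evolving medium at $p>0$ the result depends on the hypothesis in
(i), and for nuclei it depends on (A$'$) and concerns leading fragments.
It remains open whether the hypothesis in (i) can be removed for
discrete losses in the standard cosmology.

\end{document}
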